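\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\theory}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\AC}{\theory{AC}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Par}{\mathcal{Z}}
\newcommand{\fixp}{\curlywedge}
\newcommand{\fr}{\mathtt{fr}}
\newcommand{\dom}{\mathtt{dom}}
\newcommand{\Sub}{\mathtt{Sub}}
\newcommand{\Var}{\mathtt{Var}}
\newcommand{\rk}{\mathtt{rk}}
\newcommand{\lab}{\mathtt{lab}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\mult}{\mathtt{mult}}
\newcommand{\nd}[1]{\lceil #1\rceil}
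\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\swap}[2]{(#1\ #2)}
\newcommand{\ue}{\approx^{?}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nominal AC-Unification and Permutation Fixed Points]{On Nominal AC-Unification, Permutation Fixed Points and their Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nominal unification modulo commutativity is known to be finitary when solutions may carry permutation fixed-point constraints. We prove that it remains finitary in the presence of any number of associative-commutative (\AC) symbols, and we determine the cost. Finite complete sets of unifiers are computable; a triply exponential number of unifiers always suffices and is sometimes necessary. Deciding solvability is \textsf{NEXPTIME}-complete, although first-order \AC-unification and nominal \theory{C}-unification are both in \textsf{NP}. One \AC\ symbol and abstraction are enough for hardness, whereas the problem is in \textsf{NP} if the number of atoms is bounded. We also show that nominal unification modulo any combination of \theory{A}, \theory{C} and \AC\ symbols is decidable in exponential space.
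\end{abstract}

\maketitle

\section{Introduction}

This paper studies nominal unification modulo associativity and commutativity. We show how to represent all the solutions of a nominal \AC-unification problem finitely, using permutation fixed points, and we determine the complexity of the problem.

Nominal terms~\cite{UPG04} extend first-order terms with \emph{atoms} $a$, \emph{abstractions} $[a]t$, and \emph{suspensions} $\pi\cdot X$, where a permutation $\pi$ of atoms waits for the variable $X$ to be instantiated. Without equational axioms, a solvable problem has a most general solution, made of a substitution and of freshness constraints $a\#X$. This format is too weak once a symbol $+$ is commutative: the equation $\swap ab\cdot X\ue X$ is solved by $a+b$, by $f(a+b)$, and by infinitely many other independent terms~\cite{ACFN17a}. Ayala-Rinc\'on, Fern\'andez and Nantes-Sobrinho~\cite{AFN20} proposed to keep such equations in the solution, as \emph{fixed-point constraints} $\pi\fixp X$. Their main theorem is that nominal \theory{C}-unification is then finitary. They left \AC-unification for future work.

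The difficulty with \AC\ is that $X$ and $\pi\cdot X$ are neither equal nor independent. For instance, $X+\swap ab\cdot X\ue c+d$ has no solution, although $X+X'\ue c+d$ has two. A problem with $k$ atoms implicitly speaks about $k!$ permuted copies of each variable. We show that these copies suffice to describe all solutions, and that an exponential blow-up cannot be avoided.

More precisely, we allow any number of free, \theory{C}, \theory{A} and \AC\ symbols, as well as symbols whose arguments may be rearranged by a given group, and prove the following.
\begin{enumerate}
\item Every problem without \theory{A} symbols has a computable finite complete set of solutions, of at most triply exponential cardinality (Theorem~\ref{th:finitary}).
\item Some problems with a single \AC\ symbol need triply exponentially many solutions (Theorem~\ref{th:many}).
\item Solvability of problems without \theory{A} symbols is \textsf{NEXPTIME}-complete as soon as the signature has an \AC\ symbol. It is in \textsf{NP} for each fixed number of atoms (Theorems~\ref{th:decide} and~\ref{th:hard}).
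\item Solvability of arbitrary problems is decidable in \textsf{EXPSPACE} (Theorem~\ref{th:decide}).
\end{enumerate}
The first result cannot include \theory{A} symbols, since first-order \theory{A}-unification is already infinitary. Since $\mathsf{NP}\neq\mathsf{NEXPTIME}$, the third result implies that no polynomial-time translation reduces nominal \AC-unification to first-order \AC-unification.

\medskip\noindent\textbf{Related Work.}
First-order \AC-unification is finitary~\cite{Sti81,Fag87} and \textsf{NP}-complete~\cite{KN92a}, and the worst-case number of unifiers is doubly exponential~\cite{Dom92,KN92b}. Nominal \theory{C}-unification is \textsf{NP}-complete~\cite{ACFN17b}.

Caires-Santos, Fern\'andez and Nantes-Sobrinho~\cite{CFN24} found that the variable rule of~\cite{AFN20} is unsound in general nominal sets. In~\cite{CFN25} they gave a corrected calculus and a finitary \theory{C}-unification algorithm for it. We use the corrected rule. For \AC\ symbols there is a nominal \emph{matching} algorithm~\cite{AFSKN23}, but the underlying adaptation of Stickel's method may loop on unification problems. The lack of nominal unification algorithms beyond a few theories, chiefly \theory{C}, is named in~\cite{FNS25} as an obstacle to work on narrowing. The introduction of~\cite{CFN24} says that nominal \AC-unification is decidable and, with fixed-point constraints, finitary. It refers to~\cite{AFN20}, where unification is treated only modulo \theory{C}, and we know of no published proof.

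The closest earlier result concerns higher-order patterns, which are related to nominal terms by~\cite{LV08}. Repairing work of Qian and Wang~\cite{QW94}, Boudet and Contejean~\cite{BC97} showed that pattern \AC-unification is decidable. Their algorithm returns finitely many solved forms, constrained by flexible-flexible equations with the same head on both sides. These equations play the role of fixed-point constraints, so the qualitative part of our first result is a nominal counterpart of their theorem, and counting with permuted copies of variables goes back to that work. To our knowledge, the bounds in (1)--(3) and the decidability result (4) are new.

We borrow three further ideas. Guessing identifications, theory labels and an ordering comes from the combination method of Baader and Schulz~\cite{BS96}. Adding a finite monoid of homomorphisms to a commutative theory was studied by Baader and Nutt~\cite{BN96}. Finally, \theory{A} symbols are handled by the theory of twisted word equations~\cite{LS06,DG10,DE20}.

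\medskip\noindent\textbf{Overview.}
Section~\ref{sec:prelim} fixes the syntax and states the external results we use. Section~\ref{sec:eq} defines equality in a fixed-point context and proves its basic properties. Section~\ref{sec:skel} introduces skeletons, the finite objects from which solutions are built. Section~\ref{sec:upper} derives the unification algorithm and the decision procedures, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Let $\At$ be a countably infinite set of atoms. A \emph{permutation} is a bijection $\pi$ of $\At$ whose domain $\dom(\pi)=\{a\mid\pi(a)\ne a\}$ is finite. Permutations are written as lists of swappings $\swap ab$ but compared as functions, and composition is denoted by juxtaposition.

\subsection{Nominal terms}
We fix a signature containing tuple formers of all arities and finitely many other symbols. Symbols are of two kinds.
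\begin{itemize}
\item An \emph{associative} symbol $\diamond$ is binary and infix. It is either an \theory{A} symbol or an \AC\ symbol. We write $+$ for an \AC\ symbol.
\item A \emph{non-associative} symbol $f$ of arity $r\geq 0$ comes with a subgroup $K_f$ of the symmetric group $S_r$, which specifies how its arguments may be rearranged. For free symbols and tuples $K_f$ is trivial, and for \theory{C} symbols $K_f=S_2$.
\end{itemize}

\begin{defi}[Terms]
Terms are given by
\[ s,t::= a\mid \pi\cdot X\mid [a]t\mid f(t_1,\dots,t_r)\mid s\diamond t .\]
We write $X$ for $\mathit{Id}\cdot X$. Permutations act by $\pi\cdot a=\pi(a)$, $\pi\cdot(\pi'\cdot X)=(\pi\pi')\cdot X$ and $\pi\cdot[a]t=[\pi(a)]\pi\cdot t$, and commute with function symbols. Substitutions act by $(\pi\cdot X)\sigma=\pi\cdot(X\sigma)$ and homomorphically elsewhere, so $(\pi\cdot t)\sigma=\pi\cdot(t\sigma)$.
\end{defi}

The \emph{root} of $a$ is $a$, the root of $\pi\cdot X$ is $X$, all abstractions have the same root, and the root of an application is its function symbol. The \emph{size} of a term is the number of vertices of its syntax tree, a suspension being one vertex. The list of \emph{$\diamond$-factors} of $s\diamond t$ is the concatenation of the lists for $s$ and $t$; a term with another root is its own only $\diamond$-factor.

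If a group $G$ acts on a set, $G_x$ is the stabiliser of $x$. A map $\varphi$ between $G$-sets is \emph{equivariant} if $\varphi(gx)=g\varphi(x)$ for all $g,x$.

\subsection{Equations over numbers and words}
We rely on the following published results.

\begin{fact}[Pottier~\cite{Pot91}]\label{f:pottier}
Let $M$ be an integer matrix of rank $r$ in which the absolute values in each row sum to at most $c$. Every componentwise minimal non-zero solution of $Mx=0$ over $\Nat$ satisfies $\sum_i x_i\le(1+c)^r$.
\end{fact}

Note that every solution over $\Nat$ is a sum of minimal ones, by repeated subtraction.

\begin{fact}[\cite{Pap81}]\label{f:ilp}
Solvability over $\Nat$ of systems of linear equations and inequalities with integer coefficients is in \textsf{NP}.
\end{fact}

Let $H$ be a group of permutations of a finite alphabet $\Lambda$, acting letter by letter on words. A \emph{twisted word equation} equates two strings made of letters and of expressions $h(x)$, where $h\in H$ and $x$ is an unknown word. The next fact is a special case of the theorem of Diekert and Elder, which allows regular constraints.

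\begin{fact}[\cite{DE20}]\label{f:twisted}
Given $\Lambda$, the list of the elements of $H$, a finite system of twisted word equations, and a set $D_x\subseteq\Lambda$ for each unknown $x$, one can decide in polynomial space whether there is a solution in which each $x$ is a non-empty word over $D_x$.
\end{fact}

\begin{fact}[see~\cite{vEB97}]\label{f:tiling}
The following problem is \textsf{NEXPTIME}-complete. Given a non-empty finite set $\Theta$, relations $\mathcal H,\mathcal V\subseteq\Theta^2$ and a list $t_0,\dots,t_{\ell-1}$ in $\Theta$, decide whether there is a map $\tau:\{0,\dots,2^\ell-1\}^2\to\Theta$ such that $\tau(i,0)=t_i$ for $i<\ell$, and $(\tau(i,j),\tau(i+1,j))\in\mathcal H$ and $(\tau(i,j),\tau(i,j+1))\in\mathcal V$ whenever both positions lie in the square.
\end{fact}

\section{Equality in a Fixed-point Context}\label{sec:eq}

In this section we define equality modulo $\alpha$ and the axioms, and describe the resulting algebra of terms. The arguments are the usual ones~\cite{UPG04}; we include them because our contexts and signatures are more general.

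\begin{defi}[Contexts]
A \emph{context} $\Gamma$ is a finite set of constraints $\pi\fixp X$ and $a\#X$. For each variable $X$, let $F_X$ be the closure of $\{a\mid a\#X\in\Gamma\}$ under the permutations $\pi$ with $\pi\fixp X\in\Gamma$. Let $H_X$ be the group generated by these permutations and by all permutations with domain in $F_X$. The set of atoms \emph{fresh} for a term in $\Gamma$ is defined by
\[
\fr(a)=\At\setminus\{a\},\qquad \fr(\pi\cdot X)=\pi(F_X),\qquad \fr([a]t)=\fr(t)\cup\{a\},
\]
and, for an application, as the intersection of the sets of its arguments ($\At$ for a constant). We write $\Gamma\vdash a\#t$ if $a\in\fr(t)$.
\end{defi}

Observe that $H_X$ preserves $F_X$. In~\cite{AFN20,CFN25}, $a\#X$ is itself written as a fixed-point constraint, namely $\swap ac\fixp X$ for a new atom $c$. We keep the shorter notation.

\begin{defi}[Equality]
The judgements $\Gamma\vdash s\approx t$ are generated by the following rules, where $\Gamma$ is left implicit.
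\begin{itemize}
\item[$(\mathbf a)$] $a\approx a$.
\item[$(\mathbf{var})$] $\pi\cdot X\approx\pi'\cdot X$ if $\pi'^{-1}\pi\in H_X$.
\item[$(\mathbf f)$] $f(s_1,\dots,s_r)\approx f(t_1,\dots,t_r)$ if, for some $p\in K_f$, $s_i\approx t_{p(i)}$ for all $i$.
\item[$(\diamond)$] $s\approx t$ if both have root $\diamond$, their $\diamond$-factors are $s_1,\dots,s_r$ and $t_1,\dots,t_r$, and $s_i\approx t_{p(i)}$ for all $i$. Here $p$ is the identity for an \theory{A} symbol and any element of $S_r$ for an \AC\ symbol.
\item[$(\mathbf{[a]})$] $[a]s\approx[a]t$ if $s\approx t$.
\item[$(\mathbf{ab})$] $[a]s\approx[b]t$ if $a\ne b$, $s\approx\swap ab\cdot t$ and $a\in\fr(t)$.
\end{itemize}
\end{defi}

Rule $(\mathbf{var})$ follows~\cite{CFN25}. The rule of~\cite{AFN20} would derive $\swap ac\fixp X$ from $\swap ab\fixp X$ and $\swap cd\fixp X$, which fails for the instance $a+b$.

\begin{lem}[Basic properties]\label{l:basic}
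In every context:
\begin{enumerate}
\item $\fr(\pi\cdot t)=\pi(\fr(t))$, and $s\approx t$ implies $\pi\cdot s\approx\pi\cdot t$;
\item if $s\approx t$, then $s$ and $t$ have the same root, size and fresh atoms;
\item if $\dom(\pi)\subseteq\fr(t)$, then $\pi\cdot t\approx t$;
\item $\approx$ is an equivalence relation and a congruence.
\end{enumerate}
\end{lem}

\begin{proof}
Each part is proved by induction on size. The cases of atoms and applications are immediate, so we discuss suspensions and abstractions.
\begin{enumerate}
\item The side condition of $(\mathbf{var})$ is unchanged when both permutations are multiplied on the left by $\pi$. For $(\mathbf{ab})$, use $\pi\swap ab=\swap{\pi(a)}{\pi(b)}\pi$.
\item For $(\mathbf{var})$, use that $H_X$ preserves $F_X$. For $(\mathbf{ab})$, we have $\fr(s)\cup\{a\}=\swap ab(\fr(t)\cup\{b\})$. This equals $\fr(t)\cup\{b\}$, because the latter set contains both $a$ and $b$.
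\item If $t=\pi'\cdot X$, then $\pi'^{-1}\pi\pi'$ has its domain in $F_X$. Let $t=[a]s$. If $\pi(a)=a$, the induction hypothesis applies to $\pi$ and $s$. Otherwise $b=\pi(a)$ is fresh for $s$, and $\swap ab\pi$ has its domain in $\dom(\pi)\setminus\{a\}\subseteq\fr(s)$. By induction and (1), $\pi\cdot s\approx\swap ab\cdot s$, and $(\mathbf{ab})$ applies.
\item Reflexivity is a case of (3). Symmetry and transitivity for suspensions hold because $H_X$ is a group. The premises of $(\mathbf{ab})$ give $t\approx\swap ab\cdot s$ and $b\in\fr(s)$ by induction, (1) and (2), which proves symmetry.

For transitivity, let $[a]r\approx[b]s\approx[c]t$. If two of the three atoms coincide, (1) and (2) suffice. Otherwise $r\approx\swap ab\swap bc\cdot t=\swap ac\swap ab\cdot t$, where $b\in\fr(t)$ and $a\in\fr(s)=\swap bc(\fr(t))$. Thus $a,b\in\fr(t)$, so $r\approx\swap ac\cdot t$ by (3) and (1), and $(\mathbf{ab})$ applies.

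Congruence is clear from the rules; for $\diamond$, note that equal terms have matching lists of $\diamond$-factors.\qedhere
\end{enumerate}
\end{proof}

Let $\T_\Gamma$ be the set of terms modulo $\approx$ in $\Gamma$. By Lemma~\ref{l:basic}, its elements have a root, a size and a set of fresh atoms, and permutations and term constructors act on it. An element is a \emph{$\diamond$-alien} if its root is not $\diamond$. Rule $(\diamond)$ gives the following description.

\begin{cor}[Unique factorisation]\label{c:free}
$(\T_\Gamma,\diamond)$ is the free semigroup on the $\diamond$-aliens if $\diamond$ is an \theory{A} symbol, and the free commutative semigroup on them if it is an \AC\ symbol. Factorisation commutes with permutations. If $u$ has root $\diamond$, each factor $e$ of $u$ is smaller than $u$ and satisfies $\fr(u)\subseteq\fr(e)$.
\end{cor}

For an \AC\ symbol $+$, we write $\mult(e,u)$ for the multiplicity of the alien $e$ in $u$, and $c\,u$ for the sum of $c$ copies of $u$. We write $\Psi\vdash\Gamma\rho$ if $\Psi\vdash\pi\cdot X\rho\approx X\rho$ for each $\pi\fixp X\in\Gamma$ and $\Psi\vdash a\#X\rho$ for each $a\#X\in\Gamma$.

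\begin{prop}[Preservation under substitution]\label{p:subst}
If $\Psi\vdash\Gamma\rho$, then $\Gamma\vdash a\#t$ implies $\Psi\vdash a\#t\rho$, and $\Gamma\vdash s\approx t$ implies $\Psi\vdash s\rho\approx t\rho$. Hence $u\mapsto u\rho$ is a map $\T_\Gamma\to\T_\Psi$ that commutes with permutations and constructors.
\end{prop}

\begin{proof}
Let $u$ be the class of $X\rho$ in $\T_\Psi$. Each $\pi$ with $\pi\fixp X\in\Gamma$ fixes $u$, so it preserves $\fr(u)$. Therefore $F_X\subseteq\fr(u)$, and by Lemma~\ref{l:basic}(3) all of $H_X$ fixes $u$. This settles suspensions. The other cases follow by induction, using Corollary~\ref{c:free} for rule $(\diamond)$.
\end{proof}

\section{Nominal Unification via Skeletons}\label{sec:skel}

In this section we define unification problems and separate a solution into two parts. A \emph{skeleton} records the equalities, freshness conditions and dependencies among the permuted subterms of the problem. An \emph{expansion} records how the values with an associative root are factorised.

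\begin{defi}[Problems and solutions]
A \emph{problem} $P$ is a finite set of constraints $s\ue t$ and $a\#^?t$; a fixed-point constraint $\pi\fixp^?t$ abbreviates $\pi\cdot t\ue t$. A \emph{solution} is a pair $\pair\Gamma\sigma$ such that $\Gamma\vdash s\sigma\approx t\sigma$, respectively $\Gamma\vdash a\#t\sigma$, for every constraint of $P$.

We write $\pair\Gamma\sigma\preceq\pair\Psi\theta$ if there is $\rho$ with $\Psi\vdash\Gamma\rho$ and $\Psi\vdash X\sigma\rho\approx X\theta$ for all $X\in\Var(P)$. A set $\mathcal C$ of solutions is \emph{complete} if every solution is $\succeq$ some element of $\mathcal C$.
\end{defi}

\begin{obs}
Substitutions are compared on $\Var(P)$ only, as is customary for \AC. Otherwise even first-order \AC-unification is not finitary~\cite{BF26}. Note also that a solvable problem has a ground solution, because mapping every variable to $[a]a$ satisfies every context.
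\end{obs}

\begin{exa}\label{ex:run}
Let $\pi=\swap ab$. The problem $X+\pi\cdot X\ue Y+Y$ has the solutions
\[
\begin{array}{ll}
\emptyset, & X\mapsto Z+Z,\quad Y\mapsto Z+\pi\cdot Z;\\
\{\pi\fixp Z'\}, & X\mapsto Z',\quad Y\mapsto Z';\\
\{\pi\fixp Z'\}, & X\mapsto Z+Z+Z',\quad Y\mapsto Z+\pi\cdot Z+Z'.
\end{array}
\]
They form a complete set. Indeed, take any solution. Suppose distinct aliens $e$ and $\pi\cdot e$ occur $i\geq j$ times in the value of $X$. Then $i-j$ is even, and we put $(i-j)/2$ copies of $e$ into $Z$ and $j$ copies of $e+\pi\cdot e$ into $Z'$. Aliens fixed by $\pi$ go into $Z'$. The value of $Y$ is determined by that of $X$, and the three cases record which of $Z,Z'$ are non-empty.
\end{exa}

\subsection{Skeletons and expansions}
Fix a problem $P$. Let $|P|$ be the number of symbols in $P$, including the atoms in swappings. Let $\At_P$ be the set of atoms occurring in $P$, let $k=|\At_P|$, and let $G$ be the group of all permutations with domain in $\At_P$. Let $\Sub(P)$ be the set of subterms of $P$, where $X$ counts as a subterm of $\pi\cdot X$. All our bounds are expressed in terms of
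\[ q=k!\,|P|=2^{O(|P|\log|P|)}. \]

Suppose we are given a $G$-set $N$ and a map $t\mapsto\nd t$ from $\Sub(P)$ to $N$. Each $g\in G$ and each $t\in\Sub(P)$ that is not a suspension yield a formal \emph{clause} $g\nd t\doteq R$, where $R$ is
\[
g(a),\qquad [g(a)]\,g\nd{t_1},\qquad f(g\nd{t_1},\dots,g\nd{t_r}),\qquad g\nd{t_1}\diamond g\nd{t_2}
\]
according as $t$ is $a$, $[a]t_1$, $f(t_1,\dots,t_r)$ or $t_1\diamond t_2$. Clauses of the first three forms are called \emph{rigid}. The set of clauses is closed under the action of $G$.

\begin{defi}[Skeleton]
A \emph{skeleton} of $P$ consists of a $G$-set $N$ of \emph{nodes} and the following maps:
\begin{itemize}
\item $\nd\cdot:\Sub(P)\to N$, whose image meets every orbit (so $|N|\le q$);
\item an equivariant map $F$ from $N$ to the subsets of $\At_P$;
\item a rank $\rk:N\to\{1,\dots,|N|\}$ and a label $\lab$, both constant on orbits. A label is $\mathtt{open}$, $\mathtt{rigid}$, or an associative symbol occurring in $P$.
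\end{itemize}
Extend $F$ by $F(a)=\At_P\setminus\{a\}$, $F([a]m)=F(m)\cup\{a\}$ and $F(f(m_1,\dots,m_r))=\At_P\cap\bigcap_iF(m_i)$. We require:
\begin{itemize}
\item[(S1)] $\nd{\pi\cdot X}=\pi\nd X$ for all suspensions in $P$; $\nd s=\nd t$ if $s\ue t\in P$; and $a\in F(\nd t)$ if $a\#^?t\in P$.
\item[(S2)] A node is labelled $\mathtt{rigid}$ exactly when it is the left-hand side of a rigid clause. If $n\doteq m\diamond m'$ is a clause, then $\lab(n)=\diamond$.
\item[(S3)] If $n\doteq R$ is rigid, then $F(n)\subseteq F(R)$ and the nodes in $R$ have smaller rank than $n$.
\item[(S4)] If $n\doteq R$ and $n\doteq R'$ are rigid, then one of the following holds:
\begin{itemize}
\item $R$ and $R'$ are identical;
\item $R=f(m_{p(1)},\dots,m_{p(r)})$ and $R'=f(m_1,\dots,m_r)$, with $p\in K_f$;
\item $R=[a]m$ and $R'=[b]m'$, with $a\neq b$, $m=\swap ab m'$ and $a\in F(m')$.
\end{itemize}
\end{itemize}
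\end{defi}

We write $N_\diamond$ for the set of nodes labelled $\diamond$.

\begin{defi}[Expansion]
A \emph{$\diamond$-expansion} of a skeleton consists of a finite $G$-set $\Par_\diamond$ of new letters, called \emph{parameters}, and an equivariant map $\eps_\diamond$ from $N$ to the free semigroup on $(N\setminus N_\diamond)\cup\Par_\diamond$. The semigroup is taken commutative if $\diamond$ is an \AC\ symbol. We require:
\begin{itemize}
\item[(E1)] $\eps_\diamond(m)=m$ for all $m\notin N_\diamond$.
\item[(E2)] $\eps_\diamond(n)=\eps_\diamond(m)\diamond\eps_\diamond(m')$ for every clause $n\doteq m\diamond m'$.
\item[(E3)] If $n\in N_\diamond$ and a node $m$ occurs in $\eps_\diamond(n)$, then $\rk(m)<\rk(n)$ and $F(n)\subseteq F(m)$.
\end{itemize}
For $z\in\Par_\diamond$, let $F(z)$ be the union of the sets $F(n)$ such that $z$ occurs in $\eps_\diamond(n)$. An \emph{expanded skeleton} is a skeleton with one expansion for each associative symbol of $P$. Parameters of different symbols are kept distinct.
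\end{defi}

\subsection{From skeletons to solutions and back}
Consider an expanded skeleton. Its \emph{leaves} are the open nodes and the parameters. They form a $G$-set on which $F$ is equivariant. Choose one leaf $z$ in each orbit, take a new variable $Z_z$ for it, and put
\[
\Gamma=\{\pi\fixp Z_z\mid z\text{ chosen},\ \pi\in G_z\}\ \cup\ \{a\#Z_z\mid z\text{ chosen},\ a\in F(z)\}.
\]
We define a map $\varphi$ from nodes and parameters to $\T_\Gamma$, first on leaves and then by recursion on rank:
\begin{itemize}
\item $\varphi(gz)=g\cdot Z_z$ for each chosen leaf $z$ and each $g\in G$;
\item $\varphi(n)=\varphi(R)$ if $n\doteq R$ is a rigid clause;
\item $\varphi(n)=\varphi(\eps_\diamond(n))$ if $n\in N_\diamond$.
\end{itemize}
On the right, $\varphi$ is applied to each node and parameter, and the resulting expression is evaluated in $\T_\Gamma$. For $X\in\Var(P)$, let $X\sigma$ be a term in the class $\varphi(\nd X)$ obtained by following this recursion. We call $\pair\Gamma\sigma$ the \emph{solution generated} by the expanded skeleton. The substitution $\sigma$ is idempotent, since its range contains only new variables.

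\begin{lem}[Soundness]\label{l:sound}
The map $\varphi$ is well defined and equivariant, and $\pair\Gamma\sigma$ is a solution of $P$.
\end{lem}

\begin{proof}
We show, following the recursion, that $\varphi$ is well defined and equivariant and that $F(x)\subseteq\fr(\varphi(x))$ for every node or parameter $x$.
\begin{itemize}
\item \emph{Leaves.} If $gz=g'z$, then $g'^{-1}g\in G_z$, so $g\cdot Z_z\approx g'\cdot Z_z$ by $(\mathbf{var})$. Equivariance is clear, and $F(gz)=g(F(z))\subseteq\fr(g\cdot Z_z)$.
\item \emph{Rigid nodes.} By (S3), $\varphi(R)$ is already defined and $F(n)\subseteq F(R)\subseteq\fr(\varphi(R))$. By (S4), it does not depend on the clause. The first two cases of (S4) are clear. In the third, $\swap ab\in G$ gives $\varphi(m)=\swap ab\cdot\varphi(m')$, and $a\in F(m')\subseteq\fr(\varphi(m'))$, so $(\mathbf{ab})$ applies. Equivariance holds because $gn\doteq gR$ is also a clause.
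\item \emph{Nodes in $N_\diamond$.} By (E3), $\varphi$ is already defined on the letters of $\eps_\diamond(n)$. Each such letter $x$ satisfies $F(n)\subseteq F(x)$, by (E3) or by the definition of $F$ on parameters. The product is well defined by Corollary~\ref{c:free}, and equivariance follows from that of $\eps_\diamond$.
\end{itemize}
By (E1), $\varphi(m)=\varphi(\eps_\diamond(m))$ for \emph{every} node $m$. Hence (E2) shows that $\varphi(n)=\varphi(R)$ holds for all clauses, rigid or not.

It follows by induction on $t\in\Sub(P)$ that $\varphi(\nd t)$ is the class of $t\sigma$. For a suspension, use (S1) and equivariance; otherwise use the clause given by $t$ and $g=\mathit{Id}$. The remaining conditions in (S1) now show that $\pair\Gamma\sigma$ solves $P$.
\end{proof}

Conversely, let $\pair\Psi\theta$ be a solution of $P$. Let $\nd t\in\T_\Psi$ be the class of $t\theta$, and set
\[ N=\{g\cdot\nd t\mid g\in G,\ t\in\Sub(P)\}\subseteq\T_\Psi,\qquad F(n)=\fr(n)\cap\At_P. \]
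Let $\rk(n)$ be the position of the size of $n$ in the increasing list of the distinct sizes of nodes. Label $n$ by its root if this is an associative symbol occurring in $P$, by $\mathtt{rigid}$ if $n$ is the left-hand side of a rigid clause, and by $\mathtt{open}$ otherwise.

\begin{lem}[Skeleton of a solution]\label{l:skel}
These data form a skeleton. Each of its clauses is a true equation in $\T_\Psi$, and $N\setminus N_\diamond$ is the set of $\diamond$-aliens in $N$.
\end{lem}

\begin{proof}
The clauses are true because constructors commute with $\theta$ and with permutations. The left-hand side of a clause therefore has the same root as its right-hand side. This shows that the labelling is unambiguous and satisfies (S2), and it is constant on orbits. The last claim is immediate from the labelling.

Condition (S1) holds because $\pair\Psi\theta$ is a solution, and (S3) follows from the definitions of size and $\fr$. For (S4), we have $R=R'$ in $\T_\Psi$. The last rule in a derivation of this equality is $(\mathbf a)$, $(\mathbf f)$, $(\mathbf{[a]})$ or $(\mathbf{ab})$, and its premises give one of the listed cases.
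\end{proof}

\section{Nominal Unification modulo Equational Theories}\label{sec:upper}

By Lemma~\ref{l:sound}, every expanded skeleton generates a solution. There are finitely many skeletons up to isomorphism, but there may be infinitely many expansions. In this section we restrict expansions in two ways, first to obtain complete sets and then to decide solvability.

\subsection{Finite complete sets modulo \theory{C} and \AC}
Let $B=4^q$. The group $G$ acts on $\Nat^N$ by $(gw)(n)=w(g^{-1}n)$. As parameters we use vectors, which describe where an alien occurs.

\begin{defi}[Small expansion]
Let $+$ be an \AC\ symbol. A $+$-expansion is \emph{small} if $\Par_+$ is (a copy of) a $G$-invariant set of non-zero vectors in $\{0,\dots,B\}^N$ and, for every node $n$, each $w\in\Par_+$ occurs exactly $w(n)$ times in $\eps_+(n)$ and each node occurs at most $B$ times in $\eps_+(n)$.
\end{defi}

The next lemma is the main step. It splits the occurrences of each alien into bounded pieces. To do this compatibly with $G$, the pieces must be invariant under the stabiliser of the alien, so we decompose in a different linear system for each orbit.

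\begin{lem}[Equivariant decomposition]\label{l:decomp}
Consider the skeleton of a solution $\pair\Psi\theta$, and an \AC\ symbol $+$ of $P$. There are a small $+$-expansion and an equivariant map $\val:\Par_+\to\T_\Psi$ such that:
\begin{enumerate}
\item for every node $n$, replacing each parameter $w$ by $\val(w)$ in $\eps_+(n)$ gives $n$;
\item $F(w)\subseteq\fr(\val(w))$ for every $w\in\Par_+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the finite $G$-set of $+$-aliens that are factors of some node. Then $E\cap N=N\setminus N_+$. For $e\in E$, define $v_e\in\Nat^N$ by $v_e(n)=\mult(e,n)$. We have $v_{ge}=gv_e$. For $n\notin N_+$, the entry $v_e(n)$ is $1$ if $n=e$ and $0$ otherwise.

\smallskip\noindent\emph{Decomposing one vector.}
Choose one $e$ in each orbit of $E$. Since the clauses are true, $v_e$ solves the homogeneous system
\begin{align}
w(n)&=w(m)+w(m') &&\text{for each clause } n\doteq m+m',\label{eq:lin}\\
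w(gn)&=w(n) &&\text{for each } g\in G_e,\ n\in N.\label{eq:inv}
\end{align}
Write $v_e$ as a sum of minimal non-zero solutions of this system. The system has at most $q$ unknowns, and the absolute values in each row sum to at most $3$. By Fact~\ref{f:pottier}, all entries of the summands are at most $B$.

If $e\notin N$, every summand vanishes outside $N_+$, and we put $b_e=0$. If $e\in N$, exactly one summand does not vanish outside $N_+$. It agrees with $v_e$ there, and we call it $b_e$. In both cases
\begin{equation}\label{eq:dec}
v_e=b_e+\sum_w c(e,w)\,w ,
\end{equation}
where $c(e,w)\in\Nat$ and the sum ranges over the non-zero solutions of~\eqref{eq:lin} that vanish outside $N_+$ and have entries at most $B$. By~\eqref{eq:inv}, $G_e$ fixes $b_e$ and every $w$ with $c(e,w)>0$.

\smallskip\noindent\emph{Transport along orbits.}
The last property gives $gb_e=b_e$ and $c(e,gw)=c(e,w)$ for all $g\in G_e$ and all $w$. Hence
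\[ b_{ge}=gb_e,\qquad c(ge,gw)=c(e,w)\qquad(g\in G) \]
extend $b$ and $c$ unambiguously to all of $E$. System~\eqref{eq:lin} and the set $N_+$ are $G$-invariant. So, for every $e\in E$, equation~\eqref{eq:dec} holds, and $b_e$ solves~\eqref{eq:lin} and agrees with $v_e$ outside $N_+$.

\smallskip\noindent\emph{The expansion.}
Let $\Par_+=\{w\mid c(e,w)>0\text{ for some }e\in E\}$, and put
\[
\eps_+(n)=\sum_{e\in N\setminus N_+}b_e(n)\,e+\sum_{w\in\Par_+}w(n)\,w,
\qquad
\val(w)=\sum_{e\in E}c(e,w)\,e .
\]
The sum defining $\val(w)$ is non-empty, and both maps are equivariant. After replacing each $w$ by $\val(w)$ in $\eps_+(n)$, an alien $e\in E$ has multiplicity $b_e(n)+\sum_wc(e,w)w(n)=v_e(n)$. This proves (1), and shows in particular that $\eps_+(n)$ is non-empty.

Condition (E1) follows from the values of $b_e$ and $w$ outside $N_+$. Condition (E2) holds because all the vectors $b_e$ and $w$ solve~\eqref{eq:lin}. If $n\in N_+$ and $b_e(n)>0$, then $e$ is a factor of $n$, so (E3) follows from Corollary~\ref{c:free}. The expansion is small by construction.

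Finally, if $w(n)>0$ and $c(e,w)>0$, then $v_e(n)>0$ by~\eqref{eq:dec}, so $F(n)\subseteq\fr(e)$. Taking the union over such $n$ and the intersection over such $e$ gives (2).
\end{proof}

We can now state the unification algorithm. Given $P$ without \theory{A} symbols, enumerate the skeletons whose set of nodes is $\{1,\dots,r\}$ for some $r\le q$. For each of them, enumerate all choices of a small expansion for each \AC\ symbol of $P$, and output the generated solutions. Conditions (S1)--(S4) and (E1)--(E3) are finite checks, so the algorithm terminates. Let $\mathcal C(P)$ be its output.

\begin{thm}[Soundness and Completeness]\label{th:finitary}
If $P$ contains no \theory{A} symbol, then $\mathcal C(P)$ is a finite complete set of solutions of $P$, and
\[ |\mathcal C(P)|\le 2^{2^{O(q^2)}}\le 2^{2^{2^{O(|P|\log|P|)}}}. \]
For a fixed number of atoms, the bound is doubly exponential.
\end{thm}

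\begin{proof}
Soundness is Lemma~\ref{l:sound}.

For completeness, let $\pair\Psi\theta$ be a solution. Take its skeleton, with the expansions given by Lemma~\ref{l:decomp}. The algorithm considers an isomorphic copy of this expanded skeleton. We identify the two, and let $\pair\Gamma\sigma$ and $\varphi$ be as generated by the algorithm.

Extend $\val$ by $\val(n)=n$ on open nodes. Then $\val$ is equivariant on leaves, and $F(z)\subseteq\fr(\val(z))$ for every leaf $z$. For each chosen leaf $z$, let $Z_z\rho$ be a term in the class $\val(z)$. Since $G_z$ fixes $\val(z)$, we have $\Psi\vdash\Gamma\rho$, so Proposition~\ref{p:subst} applies. For leaves we obtain
\[ \varphi(gz)\rho=g\cdot\val(z)=\val(gz). \]
We claim that $\varphi(n)\rho=n$ for every node $n$, by induction on rank. For open nodes this has just been shown. For a rigid node it holds because its clause is true in $\T_\Psi$. For $n\in N_+$ it follows from Lemma~\ref{l:decomp}(1). Taking $n=\nd X$ gives $\Psi\vdash X\sigma\rho\approx X\theta$, so $\pair\Gamma\sigma\preceq\pair\Psi\theta$.

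It remains to count. A skeleton, including the table of the action of $G$, is described by $q^{O(1)}$ bits. A small expansion is determined by a subset of $\{0,\dots,B\}^N$ and by at most $q^2$ multiplicities bounded by $B$. There are at most $2^{(B+1)^q}(B+1)^{q^2}=2^{2^{O(q^2)}}$ such choices. Since $P$ has at most $q$ \AC\ symbols, the bound follows. If $k$ is fixed, then $q=O(|P|)$.
\end{proof}

\subsection{Deciding solvability modulo \theory{A}, \theory{C} and \AC}
To decide solvability there is no need to distinguish between aliens that are not nodes. Call a $\diamond$-expansion \emph{collapsed} if $\Par_\diamond$ consists of one parameter $\kappa$, fixed by $G$.

\begin{lem}\label{l:collapse}
A problem is solvable if and only if it has a skeleton that admits a collapsed $\diamond$-expansion for each of its associative symbols $\diamond$.
\end{lem}

\begin{proof}
One direction is Lemma~\ref{l:sound}. For the other, take the skeleton of a solution. Let $\eps_\diamond(n)$ be the factorisation of $n$ into $\diamond$-aliens, with every factor outside $N$ replaced by $\kappa$. This map is equivariant because $N$ is $G$-invariant. Conditions (E1)--(E3) follow from Lemma~\ref{l:skel} and Corollary~\ref{c:free}.
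\end{proof}

\begin{thm}[Upper bounds]\label{th:decide}\leavevmode
\begin{enumerate}
\item Solvability of problems without \theory{A} symbols is decidable in nondeterministic time $q^{O(1)}$. It is therefore in \textsf{NEXPTIME}, and in \textsf{NP} for a fixed number of atoms.
\item Solvability of arbitrary problems is decidable in space $q^{O(1)}$. It is therefore in \textsf{EXPSPACE}, and in \textsf{PSPACE} for a fixed number of atoms.
\end{enumerate}
\end{thm}

\begin{proof}
A skeleton can be guessed and checked in time $q^{O(1)}$. By Lemma~\ref{l:collapse}, it remains to decide, independently for each $\diamond$, whether there is a collapsed expansion. Let $\Lambda=(N\setminus N_\diamond)\cup\{\kappa\}$ and, for $n\in N_\diamond$, let
\[ D_n=\{\kappa\}\cup\{m\in N\setminus N_\diamond\mid \rk(m)<\rk(n),\ F(n)\subseteq F(m)\}. \]
Take an unknown $x_n$ for each $n\in N_\diamond$, and let $x_m$ denote the letter $m$ if $m\notin N_\diamond$. A collapsed expansion is exactly a choice of non-empty words, or multisets, $x_n$ over $D_n$ such that
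\[
x_{gn}=g(x_n)\quad(g\in G,\ n\in N_\diamond),\qquad x_n=x_m\diamond x_{m'}\quad(n\doteq m\diamond m'\text{ a clause}).
\]
\begin{itemize}
\item If $\diamond$ is an \AC\ symbol, let $x_{n,e}\in\Nat$ be the multiplicity of $e\in\Lambda$ in $x_n$. The conditions become $x_{gn,ge}=x_{n,e}$, \ $x_{n,e}=x_{m,e}+x_{m',e}$, \ $\sum_ex_{n,e}\ge1$, and $x_{n,e}=0$ for $e\notin D_n$. This system has size $q^{O(1)}$, and Fact~\ref{f:ilp} applies.
\item If $\diamond$ is an \theory{A} symbol, the conditions form a system of twisted word equations of size $q^{O(1)}$. The twisting group is the image of $G$ among the permutations of $\Lambda$, which has at most $q$ elements, and Fact~\ref{f:twisted} applies.
\end{itemize}
The first case gives (1). For (2), enumerate the skeletons and use both cases.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $+$ is an \AC\ symbol. Both lower bounds use the same device: a chain of equations $X_{i+1}\ue X_i+\pi_i\cdot X_i$ doubles the number of permuted copies of $X_0$ at each step.

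\subsection{Hardness of solvability}

\begin{thm}[Hardness]\label{th:hard}
If the signature has an \AC\ symbol, solvability is \textsf{NEXPTIME}-hard. This holds already for equations built from one \AC\ symbol, atoms, abstractions, and variables without suspended permutations.
\end{thm}

\begin{proof}
We reduce from the tiling problem of Fact~\ref{f:tiling}. At first we allow tuples and suspensions.

Let $M=2^{\ell+1}$. Let $h$ be a product of disjoint cycles whose lengths are the first $2\ell+2$ primes. It moves polynomially many atoms $a_1,\dots,a_p$, and its order is at least $2^{2\ell+2}=M^2$. A power of $h$ with an exponent in binary can be computed in polynomial time, one cycle at a time. Let $d$ be another atom, and put
\[ e=(a_1,\dots,a_p),\qquad e_r=h^r\cdot e\quad(0\le r<M^2). \]
In any context, the $e_r$ and $d$ are pairwise distinct $+$-aliens. Position $(i,j)$ is represented by $e_{i+Mj}$, so that $h$ and $h^M$ move one step horizontally and vertically. The first group of equations is
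\begin{align*}
W_0&\ue e, & W_{i+1}&\ue W_i+h^{2^i}\cdot W_i &&(0\le i<2\ell+2),\\
U_0&\ue W_\ell, & U_{j+1}&\ue U_j+h^{M2^j}\cdot U_j &&(0\le j<\ell).
\end{align*}
These equations determine all their variables. In particular, $W=W_{2\ell+2}$ and $U=U_\ell$ take the values
\[ W=\sum_{r<M^2}e_r,\qquad U=\sum_{i,j<2^\ell}e_{i+Mj}. \]
The second group has a variable $X_t$ for each tile $t\in\Theta$, and slack variables $Q_i$, $S_{t,t'}$ and $S'_{t,t'}$:
\begin{align}
\textstyle\sum_{t\in\Theta}X_t&\ue U+|\Theta|\,d,\label{eq:part}\\
X_{t_i}&\ue e_i+Q_i &&(i<\ell),\label{eq:init}\\
h\cdot X_t+X_{t'}+S_{t,t'}&\ue W+3d &&((t,t')\notin\mathcal H),\label{eq:hor}\\
h^M\cdot X_t+X_{t'}+S'_{t,t'}&\ue W+3d &&((t,t')\notin\mathcal V).\label{eq:ver}
\end{align}
The problem is computed in polynomial time. The copies of $d$ serve only to keep the values of variables non-empty.

$(\Rightarrow)$ Given a tiling $\tau$, let $X_t=d+\sum_{\tau(i,j)=t}e_{i+Mj}$. Then~\eqref{eq:part} holds, and~\eqref{eq:init} is solved by a value of $Q_i$ that contains $d$. Let $(t,t')\notin\mathcal H$. Apart from $d$, the factors of $h\cdot X_t$ are the $e_{i+1+Mj}$ with $\tau(i,j)=t$. They occur in $W$, since $i+1<M$. None of them occurs in $X_{t'}$, since $\tau$ respects $\mathcal H$. So $h\cdot X_t+X_{t'}$ is a submultiset of $W+2d$, and~\eqref{eq:hor} is solved by a value of $S_{t,t'}$ that contains $d$. Equation~\eqref{eq:ver} is treated in the same way, using $j+1<M$.

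$(\Leftarrow)$ Take a solution, in any context, and apply Corollary~\ref{c:free}. By~\eqref{eq:part}, for $i,j<2^\ell$ the alien $e_{i+Mj}$ occurs in the value of exactly one $X_t$. Set $\tau(i,j)=t$. By~\eqref{eq:init}, $\tau(i,0)=t_i$ for $i<\ell$. Suppose $(\tau(i,j),\tau(i+1,j))\notin\mathcal H$. Then $e_{i+1+Mj}$ occurs at least twice on the left of the corresponding equation~\eqref{eq:hor}, but only once on the right, a contradiction. Likewise,~\eqref{eq:ver} shows that $\tau$ respects $\mathcal V$.

\smallskip
To remove the tuple, take instead $e=[d](a_1+2a_2+\dots+p\,a_p)$. The $e_r$ are still distinct aliens, which is all that was used. To remove suspensions, observe that by $(\mathbf{ab})$ and $(\mathbf{[a]})$ the equation $[a][b]Y\ue[b][a]X$ has the same solutions as $Y\ue\swap ab\cdot X$. Each suspension can thus be replaced by a chain of such equations, with one new variable for each swapping.
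\end{proof}

Together with Theorem~\ref{th:decide}(1), this gives the exact complexity.

\begin{cor}
Nominal unification modulo \AC, with or without \theory{C} symbols, is \textsf{NEXPTIME}-complete.
\end{cor}

\subsection{The number of unifiers}
For $j\ge1$, take distinct atoms $a_1,b_1,\dots,a_j,b_j$, and let $P_j$ be the problem
\[
X_i\ue X_{i-1}+\swap{a_i}{b_i}\cdot X_{i-1},\qquad Y_i\ue Y_{i-1}+Y_{i-1}\qquad(1\le i\le j),\qquad X_j\ue Y_j .
\]
It has size $O(j)$, and $P_1$ is essentially the problem of Example~\ref{ex:run}.

\begin{thm}\label{th:many}
Every complete set of solutions of $P_j$ has at least $2^{2^{2^j-j-1}}-1$ elements.
\end{thm}

\begin{proof}
Let $H$ be the abelian group generated by the swappings $\swap{a_i}{b_i}$. It has $L=2^j$ elements, each equal to its own inverse. The equations determine all the variables from $X_0$ and $Y_0$, and require exactly that
\begin{equation}\label{eq:norm}
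\sum_{h\in H}h\cdot X_0= L\,Y_0 .
\end{equation}
Given a solution $\pair\Gamma\sigma$ and a $+$-alien $u\in\T_\Gamma$, the \emph{profile} of $u$ is the function $p_u:H\to\Nat$ given by $p_u(h)=\mult(u,h\cdot X_0\sigma)$. Its \emph{weight} $\sum_hp_u(h)$ is a multiple of $L$, by~\eqref{eq:norm}.

\smallskip\noindent\emph{Many ground solutions.}
Let $\Omega$ be the set of functions $H\to\Nat$ of weight exactly $L$. We have $|\Omega|\ge2^{L-1}$, since any choice of values in $\{0,1\}$ on $H\setminus\{\mathit{Id}\}$ can be completed at $\mathit{Id}$. The group $H$ acts on $\Omega$ by translation, with at least $2^{L-1}/L=2^{2^j-j-1}$ orbits.

Let $\mathcal R$ be a non-empty union of orbits, with representatives $w_1,\dots,w_r$. Take a further atom $d$, and put $e_i=(a_1,\dots,a_j,i\,d)$ for $1\le i\le r$. The aliens $g\cdot e_i$, for $g\in H$ and $1\le i\le r$, are pairwise distinct. Define
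\[
X_0\theta_{\mathcal R}=\sum_{i,g}w_i(g)\,(g\cdot e_i),\qquad Y_0\theta_{\mathcal R}=\sum_{i,g}g\cdot e_i .
\]
The profile of $g\cdot e_i$ is $h\mapsto w_i(hg)$, of weight $L$. Hence~\eqref{eq:norm} holds, and we obtain a solution $\pair\emptyset{\theta_{\mathcal R}}$ whose set of non-zero profiles is $\mathcal R$.

\smallskip\noindent\emph{No two have a common generalisation.}
Suppose a solution $\pair\Gamma\sigma$ satisfies $\pair\Gamma\sigma\preceq\pair\emptyset{\theta_{\mathcal R}}$, by means of $\rho$. Write $p_u$ for the profiles of $\sigma$ and $p'_e$ for those of $\theta_{\mathcal R}$. By Proposition~\ref{p:subst}, for every alien $e\in\T_\emptyset$,
\[ p'_e=\sum_u\mult(e,u\rho)\,p_u , \]
where $u$ ranges over the finitely many aliens of $\T_\Gamma$ with $p_u\ne0$. Each such $p_u$ has weight at least $L$, and each non-zero $p'_e$ has weight exactly $L$. So every non-zero $p'_e$ equals some $p_u$. Conversely, if $p_u\neq0$, then $u\rho$ has at least one factor $e$. Then $p'_e\ge p_u$, and comparing weights gives $p'_e=p_u$.

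Thus $\mathcal R$ is the set of non-zero profiles of $\pair\Gamma\sigma$. A complete set must therefore contain a different element for each choice of $\mathcal R$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Fixed-point constraints give finite descriptions of the solutions of nominal unification problems modulo \AC, as they do modulo \theory{C}. The cost is one more exponential than in the first-order case, both for solvability and for the number of unifiers, and this extra exponential disappears when the number of atoms is bounded. The proofs also cover symbols with permutable arguments, another extension proposed in~\cite{AFN20}.

Some questions remain open. Our algorithm enumerates skeletons blindly and its output may be redundant, so a goal-directed version would be needed in practice. In the presence of both \theory{A} and \AC\ symbols, the complexity lies between \textsf{NEXPTIME} and \textsf{EXPSPACE}, and we do not know whether \theory{A} symbols alone make the problem \textsf{NEXPTIME}-hard. Finally, our use of unique factorisation excludes units and idempotence, which would require a different notion of expansion.

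\end{document}
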